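\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}

\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\ki}{\chi^{\G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\vf}{\varphi}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Vanishing of the G-Euler characteristic]{A short proof of the
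vanishing theorem for the G-Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sather-Wagstaff and White proved that a module of finite G-dimension over
a local ring has G-Euler characteristic zero exactly when it has finite
projective dimension and is killed by a regular element. We deduce both
directions of this theorem from one short exact sequence, which is
constructed with Nakayama's Lemma. The same sequence gives their
comparison of the G-Euler characteristic with rank. Auslander and
Buchsbaum's theorem on the classical Euler characteristic is not assumed;
it is recovered as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the vanishing of the Euler characteristic of a finitely
generated module $M$ over a local ring $R$. When the projective dimension
$\pdim_R(M)$ is finite, the Euler characteristic $\chi(M)$ is the
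alternating sum of the Betti numbers of $M$. Two of its properties go back
to Auslander and Buchsbaum; see~\cite[Sec.~6]{auslander:cm}
and~\cite[\S 19]{matsumura:crt}.
\begin{enumerate}
\item\label{intro1} $\chi(M)$ vanishes precisely when some $R$-regular
element kills $M$.
\item\label{intro2} $M$ has rank, and its rank is $\chi(M)$.
\end{enumerate}

The modules of finite G-dimension, in the sense of Auslander and
Bridger~\cite{auslander:smt}, form a larger class. Avramov and
Martsinkovsky~\cite{avramov:art} attach to each such module a finite
sequence of relative Betti numbers, and Sather-Wagstaff and
White~\cite{sather:ec} study the alternating sum $\ki(M)$ of these
numbers; see~\ref{resolutions}--\ref{euler} for the definitions. Their main
result is the following extension of property~\eqref{intro1}, which we
reprove in Theorem~\ref{chi0}.

\begin{intthm}[Sather-Wagstaff and White]\label{A}
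For a finitely generated module $M$ of finite G-dimension over a local
ring $R$, these two conditions are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $\ki(M)=0$;
\item $\pdim_R(M)<\infty$, and some $R$-regular element lies in $\ann_R(M)$.
\end{enumerate}
\end{intthm}

They also determine how far property~\eqref{intro2} extends; see
Theorem~\ref{chirank}.

\begin{intthm}[Sather-Wagstaff and White]\label{B}
With $R$ and $M$ as above, if $M$ has rank, then $\ki(M)\geq\rank_R(M)$.
Moreover, $\pdim_R(M)$ is finite if and only if $M$ has rank equal to
$\ki(M)$.
\end{intthm}

The proof of Theorem~\ref{A} in~\cite{sather:ec}, which is the only earlier
one known to us, runs as follows. An inequality for $\ki$ under
localization is combined with the Auslander--Bridger depth formula to show
that~(i) forces $M$ to have rank $0$. This reduces the problem to
Theorem~\ref{B}. That result is derived from property~\eqref{intro2}, a
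freeness criterion for modules with rank, and the additivity of $\ki$ on
proper exact sequences, which in turn rests on a relative horseshoe lemma.
The implication (ii)$\implies$(i) is quoted from~\cite{auslander:cm}.

We replace these steps with a single observation. There is a submodule $L$
of a free module, zero exactly when $\pdim_R(M)$ is finite, that fits into
an exact sequence
$$0\to L_{\p}\to R_{\p}^{\,\ki(M)}\to M_{\p}\to 0$$
for every associated prime $\p$ of $R$. Theorem~\ref{A} then says that the
middle term vanishes if and only if both outer terms do. From the theory
of G-dimension we use only the facts, recalled in~\ref{strict}, that make
$\ki(M)$ well defined. Properties~\eqref{intro1} and~\eqref{intro2} are
not used. Remark~\ref{credit} identifies the ingredients that come from
earlier work.

Section~\ref{sec:back} fixes terminology. Section~\ref{sec:proof} contains
the proofs, along with the application to Koszul complexes
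from~\cite{sather:ec}. Section~\ref{sec:ex} illustrates the exact sequence.

\section{Background}\label{sec:back}

\emph{In what follows, rings are commutative and noetherian, modules are
finitely generated, and $(R,\m,k)$ is local.}

\begin{para}\label{resolutions}
An $R$-module $H$ is \emph{totally reflexive} when it is reflexive and
$\ext^i_R(H,R)$ and $\ext^i_R(\Hom_R(H,R),R)$ vanish for all $i>0$. Free
modules are examples. A \emph{G-resolution} of $M$ is a complex $G$ of
totally reflexive modules, zero in negative degrees, together with an exact
sequence
$$G^+=\quad\cdots\to G_1\to G_0\to M\to 0.$$
One says that $M$ has \emph{finite G-dimension} when it has a bounded
G-resolution. The resolution $G$ is \emph{proper} when $G^+$ stays exact
under $\Hom_R(H,-)$ for all totally reflexive $H$, and it is \emph{strict}
when $G_n$ is free for all $n\geq 1$.
\end{para}

\begin{para}\label{strict}
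The definition of relative Betti numbers rests on three facts. Every module
of finite G-dimension has a bounded strict
G-resolution~\cite[(3.8)]{avramov:art}; such a resolution is
proper~\cite[(4.1)]{avramov:art}; and any two proper G-resolutions of a
module are homotopy equivalent~\cite[(1.8)]{holm:ghd}. Thus, for $M$ of
finite G-dimension, the \emph{relative Betti numbers}
$$\beta^{\G}_n(M)=\rank_k\HH_n(G\otimes_Rk)$$
do not depend on the proper G-resolution $G$, and they are zero for
$n\gg 0$.
\end{para}

\begin{para}\label{euler}
Following~\cite[(2.1)]{sather:ec}, the \emph{G-Euler characteristic} of a
module $M$ of finite G-dimension is $\ki(M)=\sum_n(-1)^n\beta_n^{\G}(M)$.
A bounded complex of finite-dimensional vector spaces and its homology have
the same alternating sum of dimensions. So for each bounded strict
G-resolution $G$ of $M$ one has
$$\ki(M)=\sum_{n\geq 0}(-1)^n\rank_k(G_n\otimes_Rk).$$
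\end{para}

\begin{para}\label{ass}
By an \emph{$R$-regular element} we mean a nonzerodivisor, that is, an
element outside every $\p\in\ass(R)$. Prime avoidance shows that an
$R$-module $N$ is killed by such an element if and only if $N_{\p}=0$ for
all $\p\in\ass(R)$. If $N$ is contained in a free module, these conditions
mean that $N=0$.

The module $N$ \emph{has rank} $r$ when $N_{\p}\cong R_{\p}^r$ for all
$\p\in\ass(R)$. This agrees with the definition by way of the total ring of
fractions; see~\cite[(1.4.3)]{bruns:cmr}.
\end{para}

\section{The G-Euler characteristic at associated primes}\label{sec:proof}

All the results of this section come from the next lemma. It shortens a
resolution over a ring of depth zero while keeping the relations of the
module in degree $0$ intact.

\begin{lem}\label{cancel}
Let $(S,\n)$ be a local ring with an element $s\neq 0$ such that $s\n=0$.
Consider an exact sequence
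$$0\to F_t\to\cdots\to F_1\to F_0/L\to N\to 0$$
in which $F_0,\ldots,F_t$ are free $S$-modules and $L\subseteq F_0$ is a
submodule. Then there is an exact sequence $0\to L\to F\to N\to 0$ with $F$
free of rank $\sum_{n=0}^t(-1)^n\rank_S(F_n)$.
\end{lem}

\begin{proof}
We induct on $t$. For $t=0$, take $F=F_0$. For $t\geq 1$, let
$E\subseteq F_0/L$ be the image of $F_1$. The induction hypothesis, applied
to $0\to F_t\to\cdots\to F_1\to E\to 0$ and the zero submodule of $F_1$,
shows that $E$ is free of rank $\sum_{n=1}^t(-1)^{n-1}\rank_S(F_n)$.

Hence the inclusion $E\subseteq F_0/L$ lifts to a map $\vf\colon E\to F_0$.
As it lifts an injection, $\vf$ is injective and $\vf(E)\cap L=0$. Since
$N\cong F_0/(L+\vf(E))$, we obtain an exact sequence
$$0\to L\to F_0/\vf(E)\to N\to 0.$$
If $v\in E$ satisfies $\vf(v)\in\n F_0$, then $\vf(sv)=0$. So $sv=0$, and no
coordinate of $v$ is a unit. In other words, the induced map
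$E/\n E\to F_0/\n F_0$ is injective. By Nakayama's Lemma, $\vf$ carries a
basis of $E$ to part of a basis of $F_0$. Thus $F=F_0/\vf(E)$ is free of
rank $\rank_S(F_0)-\rank_S(E)$, as required.
\end{proof}

Localizing a strict resolution now produces the sequence announced in the
introduction.

\begin{prop}\label{sequence}
Let $M$ be an $R$-module of finite G-dimension. There is a submodule $L$ of
a free $R$-module such that $L=0$ if and only if $\pdim_R(M)<\infty$, and
such that for each $\p\in\ass(R)$ there is an exact sequence
\begin{equation}\label{key}\tag{$\dagger$}
0\to L_{\p}\to R_{\p}^{\,\ki(M)}\to M_{\p}\to 0.
\end{equation}
\end{prop}

\begin{proof}
Fix a bounded strict G-resolution $G$ of $M$, taking it to be a free
resolution if $\pdim_R(M)$ is finite. Write $G_0=F_0/L$ with $F_0$ free of
rank $\rank_k(G_0\otimes_Rk)$. Then $L=0$ if and only if $G_0$ is free, and
by the choice of $G$ this happens if and only if $\pdim_R(M)<\infty$.
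By~\ref{euler},
$$\ki(M)=\rank_R(F_0)+\sum_{n\geq 1}(-1)^n\rank_R(G_n).$$
For $\p\in\ass(R)$, the ideal $\p R_{\p}$ kills a nonzero element of
$R_{\p}$, so Lemma~\ref{cancel} applies to the exact sequence $(G^+)_{\p}$
and gives~\eqref{key}.
\end{proof}

Here is Theorem~\ref{A}; the two implications are proved together.

\begin{thm}\label{chi0}
For an $R$-module $M$ of finite G-dimension, these two conditions are
equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $\ki(M)=0$;
\item $\pdim_R(M)<\infty$, and some $R$-regular element lies in $\ann_R(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $L$ as in Proposition~\ref{sequence}. By~\eqref{key}, condition~(i)
holds if and only if $L_{\p}=0=M_{\p}$ for all $\p\in\ass(R)$.
By~\ref{ass}, this holds if and only if $L=0$ and an $R$-regular element
kills $M$, which is condition~(ii).
\end{proof}

Theorem~\ref{B} is read off from the same sequence.

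\begin{thm}\label{chirank}
Let $M$ be an $R$-module of finite G-dimension. If $M$ has rank, then
$\ki(M)\geq\rank_R(M)$. Moreover, $\pdim_R(M)$ is finite if and only if $M$
has rank equal to $\ki(M)$.
\end{thm}

\begin{proof}
Take $L$ as in Proposition~\ref{sequence}. If $M$ has rank $r$, then each
sequence~\eqref{key} splits, so $L_{\p}$ is free of rank $\ki(M)-r$ for all
$\p\in\ass(R)$. Hence $\ki(M)\geq r$. In the case of equality, \ref{ass}
gives $L=0$, that is, $\pdim_R(M)<\infty$. Conversely, if $\pdim_R(M)$ is
finite, then $L=0$, and~\eqref{key} shows that $M$ has rank $\ki(M)$.
\end{proof}

For completeness we deduce the application
in~\cite[(2.11)]{sather:ec}, by essentially the argument given there. The
statement in that paper also asks that $G$ be bounded and $x$ be
$R$-regular, but neither hypothesis is needed.

\begin{cor}\label{notproper}
Suppose that $M$ has finite G-dimension and $\pdim_R(M)=\infty$. Let $K$ be
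the Koszul complex of an $M$-regular sequence $x=x_1,\ldots,x_c\in\m$,
where $c\geq 1$. For every proper G-resolution $G$ of $M$, the complex
$G\otimes_RK$ is a nonproper G-resolution of $M/xM$.
\end{cor}

\begin{proof}
Let $X$ be any G-resolution of $M$. The maps
$X\otimes_RK\to M\otimes_RK\to M/xM$ induce isomorphisms in homology, the
first because $K$ is a bounded complex of free modules and the second
because $x$ is $M$-regular. Each term of $X\otimes_RK$ is a finite direct
sum of terms of $X$, so $X\otimes_RK$ is a G-resolution of $M/xM$. Taking
$X$ bounded shows that $M/xM$ has finite G-dimension. Taking $X$ to be the
minimal free resolution of $M$ gives an unbounded minimal free resolution
of $M/xM$. Therefore $\ki(M/xM)\neq 0$ by Theorem~\ref{chi0}.

The differential of $K\otimes_Rk$ is zero. If $G\otimes_RK$ were proper, we
would thus have $\beta_n^{\G}(M/xM)=\sum_j\binom{c}{j}\beta^{\G}_{n-j}(M)$
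for all $n$. This gives $\ki(M/xM)=(1-1)^c\ki(M)=0$, which is impossible.
\end{proof}

We end the section by recording the origins of the ideas used above.

\begin{rmk}\label{credit}
For $L=0$, Lemma~\ref{cancel} is the classical fact that a module with a
finite free resolution over a local ring of depth zero is free.
Multiplication by a socle element is the classical way to prove it, and
localization then gives the textbook proofs of properties~\eqref{intro1}
and~\eqref{intro2}; see~\cite[\S 19]{matsumura:crt}
and~\cite[Sec.~4-3]{kaplansky:cr}. When $t=1$ and $F_1\cong F_0$, the
conclusion $L=0$ is also an instance of Orzech's theorem on surjections
from submodules~\cite{orzech:oe}.

From~\cite{sather:ec} we keep the formula in~\ref{euler}, the use of
associated primes, and the device of showing that a module of relations is
zero by showing that it is torsion; see (2.3), (2.10) and (1.12) there. The
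point of the present proof is that the classical argument can carry an
arbitrary submodule $L\subseteq F_0$ along. In particular, once $\ki(M)$
has been defined, the total reflexivity of $G_0$ plays no further part.
\end{rmk}

\section{Two computations}\label{sec:ex}

The first example follows the construction in a case where $L\neq 0$. The
second shows that the restriction on $\p$ in Proposition~\ref{sequence}
cannot be dropped.

\begin{ex}
Let $R=k[\![T^2,T^3]\!]$ and $V=k[\![T]\!]$. The ring $R$ is Gorenstein and
$V$ is a maximal Cohen--Macaulay $R$-module, hence totally reflexive. So
$0\to R\to V\to k\to 0$ gives a strict G-resolution of $k$. The minimal
generators $1,T$ present $V$ as $R^2/L$ with
$$L=\{(-bT,b)\mid b\in\m\}\cong\m,$$
and $\ki(k)=2-1=1$. The inclusion $R\to V$ lifts to $\vf(a)=(a,0)$.
Factoring out $\vf(R)$ yields $0\to\m\to R\to k\to 0$, whose localization
at the zero ideal is~\eqref{key}. The difference $\ki(k)-\rank_R(k)=1$ is
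the rank of $L$.
\end{ex}

\begin{ex}
Let $x\in\m$ be $R$-regular and set $M=R/xR$. Then $\ki(M)=1-1=0$, while
$M_{\p}\neq 0$ for each prime $\p$ containing $x$. No sequence of the
form~\eqref{key} exists at such a prime.
\end{ex}

\begin{thebibliography}{9}

\bibitem{auslander:smt}
M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math.
Soc., no.~94, American Mathematical Society, Providence, R.I., 1969.

\bibitem{auslander:cm}
M.~Auslander and D.~Buchsbaum, \emph{Codimension and multiplicity}, Ann. of
Math. (2) \textbf{68} (1958), 625--657.

\bibitem{avramov:art}
L.~L. Avramov and A.~Martsinkovsky, \emph{Absolute, relative, and Tate
cohomology of modules of finite Gorenstein dimension}, Proc. London Math.
Soc. (3) \textbf{85} (2002), 393--440.

\bibitem{bruns:cmr}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge
Studies in Advanced Mathematics, vol.~39, Cambridge University Press,
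Cambridge, 1998.

\bibitem{holm:ghd}
H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra
\textbf{189} (2004), 167--193.

\bibitem{kaplansky:cr}
I.~Kaplansky, \emph{Commutative rings}, revised ed., University of Chicago
Press, Chicago, 1974.

\bibitem{matsumura:crt}
H.~Matsumura, \emph{Commutative ring theory}, second ed., Cambridge Studies
in Advanced Mathematics, vol.~8, Cambridge University Press, Cambridge,
1989.

\bibitem{orzech:oe}
M.~Orzech, \emph{Onto endomorphisms are isomorphisms}, Amer. Math. Monthly
\textbf{78} (1971), 357--362.

\bibitem{sather:ec}
S.~Sather-Wagstaff and D.~White, \emph{An Euler characteristic for modules
of finite G-dimension}, Math. Scand. \textbf{102} (2008), 206--230;
arXiv:math/0601538.

\end{thebibliography}

\end{document}
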